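\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{problem}[lemma]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathsf T}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\spec}{\operatorname{sp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diag}{\operatorname{diag}}

\title[Universal covers and sparse embeddings]{Universal covers and sparse randomized embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

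\begin{abstract}
Let $W$ be a sparse symmetric random matrix with bounded, randomly signed
entries, let $U$ be an isometry, and let $A$ be a non-random symmetric
matrix. We show that with high probability the spectrum of $A+U^\T WU$ lies
within a \emph{constant} distance of the spectrum of its covering operator,
which is obtained by replacing the signs with the generators of a free group.
The error does not grow with the dimension, no structure is required of $A$
or $U$, and the average degree may be bounded.

For a $k\times n$ hashing matrix $\Pi$ with $s$ nonzero entries per column,
$n\le k^{10}$, and an $r$-dimensional subspace $V\subset\R^n$, the method gives
\[
 \sqrt s-\sqrt L-C\le s_{\min}(\Pi U_V)\le\norm{\Pi U_V}\le\sqrt s+\sqrt L+C,
\]
where $L$ is the largest total leverage score hashed to one row. Hence a
hashing that balances the leverage scores attains the Gaussian distortion
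$\sqrt{r/k}$ up to $C/\sqrt s$, with sparsity independent of the dimension.
For the oblivious SparseStack model we determine the exact worst-case norm at
logarithmic sparsity, and the sharp threshold at which it becomes Gaussian.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Literature Overview}

A $k\times n$ matrix $\Pi$ embeds an $r$-dimensional subspace $V\subset\R^n$
well if the singular values of $\Pi U_V$ are nearly equal. Here
$U_V:\R^r\to\R^n$ is an isometry with range $V$. For a normalized Gaussian
matrix they lie essentially in $[1-\sqrt{r/k},1+\sqrt{r/k}]$. In computations
one prefers matrices with a small number $s$ of nonzero entries per column.

Nelson and Nguyen \cite{NN13} conjectured that $k=O(r/\varepsilon^2)$ and
$s=O(\log(r)/\varepsilon)$ suffice for distortion $\varepsilon$, with a law of
$\Pi$ that does not depend on $V$. Partial results include
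\cite{Cohen16,CDDR24,CDD26} and the lower-edge estimate of Tropp
\cite{Tropp26}. Tikhomirov \cite{Tikhomirov26}, whose paper is our starting
point, obtained the optimal order of $\norm{\Pi U_V}$ at logarithmic sparsity
for $k\gtrsim r(\log\log r)^2$, by treating the heavy rows of $\Pi$ separately
from the rest. The conjecture was then proved by Heidary \cite{Heidary26},
with large explicit constants. In the other direction, an oblivious embedding
with $k=O(r)$ needs $s=\Omega(\log r/\log\log r)$ \cite{NN14}, and even the
lower edge degenerates at constant sparsity \cite{HRT26}; see also
\cite{BBGMSW26}.

These results give the order of the required sparsity but do not locate the
spectrum. The general tool for locating it is intrinsic freeness
\cite{BBvH23,BCSvH24}, recently sharpened in \cite{BKNPW26}, combined with the
universality principle of \cite{BvH24}. It compares a random matrix with a
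non-random operator having the same mean and covariance, up to errors that
contain powers of the logarithm of the dimension. Some such loss is
unavoidable. At logarithmic average degree and below, vertices of atypical
degree create eigenvalues which the covariance does not predict
\cite{TY21,ADK21,DWWZ25}.

For graphs, the natural comparison object in this range is the universal
cover. It governs the spectra of random regular graphs \cite{Friedman08},
random lifts \cite{BC19} and random signings \cite{MOP20}. Related
non-backtracking estimates hold for matrices with independent entries
\cite{BBK20}, also in the presence of a low-rank mean \cite{SM22}. The proofs
count paths in a locally tree-like graph. Multiplication by $U_V$, or addition
of a general matrix, destroys that structure. Adding a general matrix is
understood at the level of limiting spectral distributions \cite{ACDGM21}, but
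these do not detect outliers. This leads to the following question.

\begin{problem}[Spectra of sparse matrices without logarithmic losses]
Is there a comparison principle for sparse random matrices, deformed and
compressed by arbitrary non-random matrices, whose error is independent of the
dimension? Which feature of a sparse embedding forces its sparsity to grow
with $r$, and how much sparsity is needed to match the Gaussian norm?
\end{problem}

\subsection{Main Results}

We first describe the model and the comparison operator.

\begin{definition}[Sparse edge model]\label{def:model}
An \emph{edge} is a triple $e=(a,b,w)$ with distinct $a,b\in[N]$ and
$0\le w\le1$. It \emph{joins} $a$ and $b$ if $w>0$, and is \emph{null}
otherwise. Let $e_j=(a_j,b_j,w_j)$, $j\le m\le N^2$, be independent random
edges, and let $\sigma_j$ be independent uniform signs, independent of the
edges. With $E_{ab}$ denoting the matrix units, put
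\[
 W:=\sum_j\sigma_jw_j(E_{a_jb_j}+E_{b_ja_j}),\qquad
 p_{ab}:=\sum_j\Prob\{e_j\text{ joins }a\text{ and }b\}.
\]
\end{definition}

Let $U:\R^d\to\R^N$ be a non-random isometry with rows $x_a^\T$ and
\emph{leverage scores} $\ell_a:=\norm{x_a}_2^2$. Let $A$ be a non-random
symmetric $d\times d$ matrix, and put
\[
 X:=A+U^\T WU.
\]

\begin{definition}[Covering operator]
Let $\mathbb F$ be the free group on $m$ generators, and let $\lambda_j$ be
left translation by the $j$th generator on $\ell_2(\mathbb F)$. The
\emph{covering operator} of $X$ is
\[
 \widehat X:=A\otimes1+\sum_jw_j\bigl(x_{a_j}x_{b_j}^\T\otimes\lambda_j
 +x_{b_j}x_{a_j}^\T\otimes\lambda_j^{-1}\bigr).
\]
We write $M(z)$ for the $d\times d$ block of $(z-\widehat X)^{-1}$ at the
identity of $\mathbb F$.
\end{definition}

The operator $\widehat X$ depends on the realized edges, so it sees every
irregularity of the degrees. If $A=0$ and $U=I$, it is a direct sum of copies
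of the universal covering trees of the components of the weighted graph. Let
$\nu(H)$ denote the number of negative eigenvalues of a symmetric matrix $H$.

\begin{theorem}[Main result]\label{thm:main}
There is a universal constant $C$ with the following property. For every
$\alpha\in(0,1]$ there are $c>0$ and $N_0$ such that, if $N\ge N_0$ and
\[
 \max_{a,b}p_{ab}\le N^{-\alpha},\qquad
 \max_a\sum_bp_{ab}\ell_b\le N^c,\qquad \norm A\le N^c,
\]
then, with probability at least $1-CN^{-c}$,
\[
 \spec(X)\subset\spec(\widehat X)+[-C/\alpha,\,C/\alpha].
\]
On the same event, for every real $z$ outside the set on the right, $X$ has
exactly $\nu(M(z))$ eigenvalues greater than $z$.
\end{theorem}

\begin{remark}[Scope]
At average degree $D$ the natural scale of the spectrum is $\sqrt D$, so the
relative error is $O(D^{-1/2})$ uniformly in the dimension. The theorem applies
to interior gaps as well as to the extreme eigenvalues. The error cannot be
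replaced by $o(1)$: take $N/4$ disjoint copies of $K_4$ and keep each edge
with probability $N^{-\alpha}$, $\alpha<1/6$. With high probability $W$ has
the eigenvalue $3$, whereas the covering operator has norm $2\sqrt2$. We do not
prove the reverse inclusion of spectra, and our proof needs the random signs.
\end{remark}

We turn to embeddings. In the next three statements $r\le k$, $r\le n\le k^{10}$,
$V\subset\R^n$ is a non-random $r$-dimensional subspace, and $\ell_i$ are the
leverage scores of $U_V$. The exponent $10$ affects only the constants.

\begin{definition}[Hashing matrices]\label{def:hashing}
Split the $k$ rows into $s$ blocks of equal size. Process the $sn$ pairs
(block, column) in a uniformly random order. For each pair, choose a row of the
block and place an independent uniform sign in that row and column; all other
entries are zero. The result $\Pi$ is a \emph{hashing matrix} if, given the past and the current
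pair, no row is chosen with probability greater than $s^2/k$. The \emph{load}
of row $u$ is $L_u:=\sum_i\Pi_{ui}^2\ell_i$.

Independent uniform choices give the \emph{SparseStack} model. Given numbers
$\bar\ell_i\in[\ell_i,1]$, \emph{balanced hashing} chooses uniformly among the
$\lceil k/s^2\rceil$ rows of the block for which the current value of
$\sum_i\Pi_{ui}^2\bar\ell_i$ is smallest.
\end{definition}

\begin{theorem}[Loads control the singular values]\label{thm:load}
There are universal constants $c,C>0$ such that the following holds. Let $\Pi$
be a hashing matrix with $s\le k^c$, and put $L:=\max_uL_u$. With probability
at least $1-k^{-9}$,
\[
 \sqrt s-\sqrt L-C\le s_{\min}(\Pi U_V)\le\norm{\Pi U_V}\le\sqrt s+\sqrt L+C.
\]
\end{theorem}

The average load is $sr/k$. Thus the sparsity has to grow with $r$ only
because oblivious hashing overloads some rows.

\begin{corollary}[Embeddings of constant sparsity]\label{cor:balanced}
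Let $\Pi$ be produced by balanced hashing, with $2\le s\le k^c$ and
$\bar r:=\sum_i\bar\ell_i\le k$. With probability at least $1-k^{-9}$, every
singular value of $s^{-1/2}\Pi U_V$ differs from $1$ by at most
\[
 \sqrt{\bar r/k}+C/\sqrt s.
\]
\end{corollary}

This embedding is not oblivious, but it uses only upper bounds for the
leverage scores. If these are known up to a constant factor, then
$k=O(r/\varepsilon^2)$ and $s=O(1/\varepsilon^2)$ give any fixed distortion
$\varepsilon$ for large $r$. If they are known exactly, then constant sparsity
gives a bounded condition number already for $k=1.01\,r$.

For oblivious hashing, Theorem~\ref{thm:main} gives the exact effect of the
overloaded rows on the norm.

\begin{theorem}[The worst-case norm at logarithmic sparsity]\label{thm:critical}
Let $\Pi$ follow the SparseStack model, and let $k\to\infty$ with
$r/k\to\gamma\in(0,1]$ and $s/\log k\to\beta\in(0,\infty)$. Put
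$\mathcal I(x):=x\log(x/\gamma)-x+\gamma$, let $\rho>\gamma$ solve
$\beta\,\mathcal I(\rho)=1$, and set $\rho_*:=\max\{\rho,\gamma+\sqrt\gamma\}$.
For every sequence of subspaces, with probability tending to one,
\[
 \frac1s\norm{\Pi U_V}^2\le\rho_*+\frac{\rho_*}{\rho_*-\gamma}+o(1),
\]
and equality holds for coordinate subspaces. In particular, the Gaussian bound
$s^{-1/2}\norm{\Pi U_V}\le1+\sqrt\gamma+o(1)$ holds for all sequences of
subspaces if and only if
\[
 \beta\ge\frac1{(\gamma+\sqrt\gamma)\log(1+\gamma^{-1/2})-\sqrt\gamma}.
\]
\end{theorem}

For $k=2r$ the threshold is $s\approx2.80\log k$. Transitions of this type are
known for matrices with independent entries \cite{TY21,ADK21,DWWZ25}. The new
point is that no subspace is worse than a coordinate subspace.

\subsection{Technical Overview}

\subsubsection{A resolvent martingale}
Fix $z$ in a gap of $\spec(\widehat X)$ and start from $G=M(z)$. We reveal the
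edges one at a time and update $G$ to $G+GZG$, where $Z$ is the new signed edge
with a slightly adjusted weight. This is an exact martingale. The update
subtracts the edge from $G^{-1}$ and adds a quadratic correction. As long as
the diagonal values $x_a^\T Gx_a$ stay close to their initial values, the
corrections add up to $z-A-M(z)^{-1}$. Then $G^{-1}$ moves from $M(z)^{-1}$ to
approximately $z-X$, and no eigenvalue crosses zero on the way. The martingale
is a discrete relative of the random characteristics of \cite{vSW19}, and the
correction is the one appearing in the Bethe Hessian \cite{SKZ14}.

\subsubsection{Exceptional edges and truncation}
An edge that would visibly change a diagonal value is skipped. Such edges play
the role of short cycles. Only $O(1/\alpha)$ of them meet any vertex, which
accounts for the constant error. All other increments are polynomially small, so
logarithmic losses in martingale inequalities do no harm. We also need a
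polynomial bound on $\norm G$. We enforce it by periodically truncating the
large eigenvalues of $G$. A second martingale, the derivative of $G$ in the
spectral parameter, shows that truncation barely affects the diagonal.

\subsubsection{Keeping the edges random}
The starting point $M(z)$ depends on all the edges, while the martingale needs
the location of the next edge to be unpredictable. We therefore add a bounded
random diagonal potential before computing the starting point. After this
perturbation, knowledge of the starting point changes the probability of any
one edge by at most a small power of $N$. The device and its Jacobian
computation are adapted from objective perturbation in differential privacy
\cite{CMS11}. The use of privacy as a substitute for independence goes back to
\cite{DFHPRR15}.

\section{Notation and Preliminaries}

\subsection{Global notation}

The letter $C$ denotes universal constants, and $\preceq$ is the semidefinite
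order. We assume throughout that $N$ is large in terms of the fixed exponents.
Vertices with $x_a=0$, and the edges at them, have no effect and are ignored.
For a symmetric $d\times d$ matrix $G$ and $y\in\R^N$, write
\[
 G_{ab}:=x_a^\T Gx_b,\qquad [y]:=\sum_ay_ax_ax_a^\T .
\]
Since $\sum_ax_ax_a^\T=I$, we have $\norm{[y]}\le\norm y_\infty$ and
\begin{equation}\label{eq:ward}
 \sum_bG_{ab}^2\le\norm G^2\ell_a .
\end{equation}

\subsection{Martingale inequalities}

\begin{lemma}\label{lem:freedman}
Let $(Z_t)$ be a finite sequence of matrices with at most $N$ rows and columns,
adapted to $(\F_t)$, with $\norm{Z_t}\le K_1$. Each of the following bounds holds
with probability at least $1-N^{-20}$.
\begin{enumerate}
\item If the $Z_t$ are martingale differences, and both
$\sum_t\E[Z_tZ_t^\T|\F_{t-1}]$ and $\sum_t\E[Z_t^\T Z_t|\F_{t-1}]$ have norm at
most $K_2^2$, then all partial sums have norm at most $C(K_1+K_2)\log N$.
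\item If $Z_t\succeq0$ and $\norm{\sum_t\E[Z_t|\F_{t-1}]}\le K_3$, then
$\norm{\sum_tZ_t}\le2K_3+CK_1\log^2N$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first part follows from the matrix Freedman inequality \cite{Tropp11}. For
the second, apply the first to $Z_t-\E[Z_t|\F_{t-1}]$ with $K_2^2=K_1K_3$.
\end{proof}

\subsection{Edge functions}

Let $g\in[-\frac14,\frac14]^N$ and $\phi\in\R^N$. For an edge $e=(a,b,w)$, put
\[
 \tau_e:=\frac{2w}{1+\sqrt{1+4w^2g_ag_b}},\qquad
 \Sigma_{e,a}:=w\tau_eg_b,\qquad \Sigma_{e,b}:=w\tau_eg_a .
\]
Then $0\le\tau_e\le1.1$, and $\tau_e$ is the only solution in $[-2,2]$ of
\begin{equation}\label{eq:tau}
 \tau=w(1-\tau^2g_ag_b).
\end{equation}
A prime on these functions denotes the derivative with respect to $g$ in the
direction $\phi$. Direct differentiation gives
\begin{equation}\label{eq:primes}
 \Sigma'_{e,a}=\frac{w^2\phi_b-\Sigma_{e,a}^2\phi_a}{\sqrt{1+4w^2g_ag_b}},
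 \qquad |\tau_e'|\le C(|\phi_ag_b|+|g_a\phi_b|).
\end{equation}
For a list of edges, define $\Sigma,\Sigma',\Sigma^+\in\R^N$ by summing over
the edges at each vertex:
\[
 \Sigma_a:=\sum_{e\ni a}\Sigma_{e,a},\qquad
 \Sigma'_a:=\sum_{e\ni a}\Sigma'_{e,a},\qquad
 \Sigma^+_a:=\sum_{e\ni a}\max\{\Sigma'_{e,a},0\}.
\]

\section{The Covering Operator}

The two deterministic facts in this section are versions of classical results
\cite{Aomoto91,Lehner99}. We view $\widehat X$ as acting on $\R^d$-valued
functions on the Cayley tree of $\mathbb F$. A bond of the tree labeled by
$e=(a,b,w)$ couples the vector $x_a$ at one end to the vector $x_b$ at the other
end, with strength $w$.

\begin{lemma}[Equation for the resolvent]\label{lem:dyson}
Let $z\in\R$ satisfy $\dist(z,\spec(\widehat X))>5$. Put $M=M(z)$ and
$g_a=M_{aa}$. Then $M$ is invertible and
\begin{equation}\label{eq:dyson}
 M^{-1}=z-A-[\Sigma].
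\end{equation}
Let $H$ be symmetric, let $\Phi$ be the derivative of $M$ with respect to $A$
in the direction $H$, and put $\phi_a=\Phi_{aa}$. Then
$\Phi=M(H+[\Sigma'])M$. If $H\succeq0$, then all $\Sigma'_{e,a}$ are
nonnegative.
\end{lemma}

\begin{proof}
Deleting one bond labeled by $e=(a,b,w)$ changes $\widehat X$ by an operator of
norm at most $1$ and splits the tree in two. The resolvents of both halves at $z$
therefore have norm at most $1/4$. Let $h_{e,a}$ and $h_{e,b}$ be their
quadratic forms at the two vectors that the bond coupled. By translation
invariance, these numbers depend only on the label. The Schur complement formula
at the identity gives
\[
 M^{-1}=z-A-\sum_{e=(a,b,w)}w^2(h_{e,b}\,x_ax_a^\T+h_{e,a}\,x_bx_b^\T).
\]
Restoring the bond gives $g_v=h_{e,v}/(1-w^2h_{e,a}h_{e,b})$ for $v\in\{a,b\}$.
Hence $w(1-w^2h_{e,a}h_{e,b})$ solves \eqref{eq:tau} and equals $\tau_e$. It
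follows that $\Sigma_{e,a}=w^2h_{e,b}$, which proves \eqref{eq:dyson}. The
formula for $\Phi$ is the derivative of \eqref{eq:dyson}. Finally, $h_{e,b}$ is a
quadratic form of a resolvent, so its derivative in a direction $H\succeq0$ is
nonnegative.
\end{proof}

\begin{lemma}[Upper edge]\label{lem:lehner}
Let $M$ be any positive definite $d\times d$ matrix. For each vertex $a$, let
$y_a$ be the sum of $w^2M_{bb}$ over the edges at $a$, where $b$ denotes the other
endpoint. Then $\widehat X\preceq(A+M^{-1}+[y])\otimes1$.
\end{lemma}

\begin{proof}
Root the tree. If a bond couples $x_a$ at a site $o$ to $x_b$ at a child $o'$,
then for every function $f$,
\[
 2w\langle x_a,f(o)\rangle\langle x_b,f(o')\rangle
 \le w^2M_{bb}\langle x_a,f(o)\rangle^2+\langle f(o'),M^{-1}f(o')\rangle .
\]
Sum over the bonds and use that each site has at most one parent.
\end{proof}

\section{The Resolvent Martingale}\label{sec:martingale}

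\subsection{Main objective}

Fix $0<\kappa\le1/250$ and put $\Lambda:=N^\kappa$. In this section the edges
need not be independent.

\begin{definition}[Spread sequence]
A sequence $(e_t,\sigma_t)_{t\le T}$ of edges and signs, with $T\ge N$ and
adapted to $(\F_t)$, is \emph{spread} if $\sigma_t$ is uniform given $\F_{t-1}$
and $e_t$, and there are non-random numbers $\pi_{ab}=\pi_{ba}\ge0$ with
\[
 \Prob\{e_t\text{ joins }a\text{ and }b\mid\F_{t-1}\}\le\frac{\pi_{ab}}T,\qquad
 \pi_{ab}\le\Lambda^{-250},\qquad \sum_b\pi_{ab}\ell_b\le\Lambda .
\]
\end{definition}

\begin{proposition}[Certificate for the inertia]\label{prop:certificate}
Let $W$ be the signed matrix of a spread sequence. Let $M,Y$ be $\F_0$-measurable
symmetric matrices such that
\begin{equation}\label{eq:standing}
 M\text{ is invertible},\qquad\norm M\le\tfrac14,\qquad I\preceq Y\preceq\Lambda I.
\end{equation}
Form $\Sigma$ and $\Sigma^+$ from the edges $e_1,\dots,e_T$, with $g_a=M_{aa}$
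and $\phi_a=(MYM)_{aa}$. With probability at least $1-N^{-10}$ the following
implication holds. If
\begin{equation}\label{eq:stable}
 Y\succeq I+[\Sigma^+],
\end{equation}
then there is a symmetric $E$ with $\norm E\le30/\kappa$ such that
$M^{-1}+[\Sigma]-U^\T WU+E$ is invertible and has exactly $\nu(M)$ negative
eigenvalues.
\end{proposition}

\subsection{The process}

Put $B:=\Lambda^{18}$ and $\theta:=B^{-4}$, and note that $\pi_{ab}\le B^{-13}$.
We maintain a pair $(G,\Phi)$ of symmetric matrices, initially $(M,MYM)$, and
write
\[
 \mathcal Y:=G^{-1}\Phi G^{-1},\qquad\chi_{ab}:=G_{ab}^2+\Phi_{ab}^2 .
\]
The edge functions are always evaluated at the initial vectors $g$ and $\phi$.
Call a pair $\{a,b\}$ \emph{exceptional} for the current state if
\[
 \chi_{ab}+\sum_v\frac{\chi_{va}\chi_{vb}}{\ell_v}>\theta^2 .
\]
Step $t$ consists of three operations.

\smallskip
\noindent\emph{Insertion.} If $e_t=e=(a,b,w)$ is null or joins an exceptional
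pair, it is skipped. Otherwise, let $P$ be the $d\times2$ matrix with columns
$x_a,x_b$, let $J=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, and put
$S=\sigma_t\tau_eJ$ and $S'=\sigma_t\tau'_eJ$. Replace $(G,\Phi)$ by
\begin{equation}\label{eq:update}
\begin{aligned}
 G^+&=G+GPSP^\T G,\\
 \Phi^+&=\Phi+\Phi PSP^\T G+GPSP^\T\Phi+GPS'P^\T G.
\end{aligned}
\end{equation}
The increments are odd in $\sigma_t$, so they are martingale differences.

\smallskip
\noindent\emph{Test.} Let $\mu_v(t)$ and $\mu'_v(t)$ be the total changes of
$G_{vv}$ and $\Phi_{vv}$ caused by insertions up to step $t$. Let
$\mathcal Q\subset[0,1]^N$ consist of the indicators of single vertices and the
vectors $(\pi_{av})_v$, $a\in[N]$. For $q\in\mathcal Q$, put
$\norm\mu_q^2:=\sum_vq_v\mu_v^2/\ell_v$. The process stops for good unless $G$
is invertible and
\begin{equation}\label{eq:test}
 \tfrac12I\preceq\mathcal Y\preceq\Lambda^3I,\qquad\norm G\le3\Lambda^7,\qquad
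 \norm{\mu(t)}_q,\ \norm{\mu'(t)}_q\le\Lambda^2\theta\quad(q\in\mathcal Q).
\end{equation}

\smallskip
\noindent\emph{Truncation.} If $t$ is a multiple of $\lceil T/\Lambda^3\rceil$,
replace $(G,\Phi)$ by
\[
 \widetilde G=\mathcal Y^{-1/2}f(\mathcal Y^{1/2}G\mathcal Y^{1/2})\mathcal Y^{-1/2},
 \qquad\widetilde\Phi=\widetilde G\mathcal Y\widetilde G,
\]
where $f(x)=\operatorname{sign}(x)\min\{|x|,\Lambda^7\}$. There are at most
$\Lambda^3$ truncations.

\subsection{Deterministic estimates}

\begin{lemma}[One truncation]\label{lem:truncation}
A truncation preserves $\mathcal Y$, the invertibility of $G$, and $\nu(G)$.
Moreover,
\[
 \norm{\widetilde G}\le2\Lambda^7,\qquad\widetilde\Phi\preceq\Phi,\qquad
 \pm(\widetilde G-G)\preceq\Lambda^{-7}\Phi,\qquad
 \norm{\widetilde G^{-1}-G^{-1}}\le\Lambda^{-4}.
\]
\end{lemma}

\begin{proof}
The function $f$ preserves signs and satisfies $|f(x)|\le\Lambda^7$,
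$f(x)^2\le x^2$, $|f(x)-x|\le\Lambda^{-7}x^2$ and
$|f(x)^{-1}-x^{-1}|\le\Lambda^{-7}$. Apply these inequalities to
$\mathcal Y^{1/2}G\mathcal Y^{1/2}$, whose square is
$\mathcal Y^{1/2}\Phi\mathcal Y^{1/2}$, and use \eqref{eq:test}.
\end{proof}

Consider the state at the beginning of a step $t$, assuming that the process has
not stopped. Since $\Phi=G\mathcal YG$,
\begin{equation}\label{eq:crude}
 \norm G,\ \norm\Phi\le B,\qquad G^2\preceq2\Phi .
\end{equation}
Put
\[
 \epsilon_v:=|\mu_v(t-1)|+|\mu'_v(t-1)|+\Lambda^{-3}\sum_{t'}|\mu'_v(t')|,
\]
where $t'$ runs over the earlier truncation times. Truncations decrease $\Phi$,
so $\Phi_{vv}\le\phi_v+\mu'_v$ at all times. Also $0\le\phi_v\le\Lambda\ell_v$.
Lemma~\ref{lem:truncation} therefore gives
\begin{equation}\label{eq:diagonal}
 |G_{vv}-g_v|\le\Lambda^{-3}\ell_v+\epsilon_v,\qquad
 \Phi_{vv}\le\phi_v+\epsilon_v .
\end{equation}
By \eqref{eq:test}, $\norm\epsilon_q\le3\Lambda^2\theta$ for every
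$q\in\mathcal Q$. With the Cauchy--Schwarz inequality, this yields
\begin{equation}\label{eq:epsilon}
 \epsilon_v\le3\Lambda^2\theta\sqrt{\ell_v},\qquad
 \sum_b\pi_{ab}\epsilon_b\le3\Lambda^3\theta .
\end{equation}

For an edge $e=(a,b,w)$ with sign $\sigma$, define the $2\times2$ matrices
\[
 R_0:=\sigma wJ-\diag(\Sigma_{e,a},\Sigma_{e,b}),\qquad
 R_0':=-\diag(\Sigma'_{e,a},\Sigma'_{e,b}),
\]
and the positive semidefinite matrices
\begin{align*}
 D_e&:=\ell_b\,x_ax_a^\T+\ell_a\,x_bx_b^\T,\\
 \Xi_e&:=\epsilon_b\,x_ax_a^\T+\epsilon_a\,x_bx_b^\T
 +\bigl(|G_{ab}|+|\Phi_{ab}|\bigr)(\ell_a\ell_b)^{-1/2}D_e .
\end{align*}

\begin{lemma}[One insertion]\label{lem:insertion}
The insertion of $e$ preserves the invertibility of $G$ and $\nu(G)$. It changes
$G^{-1}$ to $G^{-1}-PRP^\T$ and $\mathcal Y$ to $\mathcal Y+PR'P^\T$, where
\[
 \pm P(R-R_0)P^\T\preceq C(\Lambda^{-2}D_e+\Xi_e),\qquad
 P(R_0'-R')P^\T\preceq C(\Lambda^{-2}D_e+\Xi_e),
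\]
and $PR'P^\T\preceq C\Lambda D_e$.
\end{lemma}

\begin{proof}
Put $\Gamma=P^\T GP$ and $\Psi=P^\T\Phi P$. The pair is not exceptional, so
$|G_{ab}|,|\Phi_{ab}|\le\theta$. With \eqref{eq:diagonal} and \eqref{eq:epsilon}
this gives $\norm\Gamma\le1/3$. Hence $I+\zeta\Gamma S$ is invertible for
$0\le\zeta\le1$, and so is $G+\zeta GPSP^\T G$. This proves the first assertion.

The second line of \eqref{eq:update} is the derivative of the first when $(G,S)$
moves in the direction $(\Phi,S')$, and $-\mathcal Y$ is the corresponding
derivative of $G^{-1}$. The Woodbury identity and its derivative give the stated
updates, with
\[
 R=S(I+\Gamma S)^{-1},\qquad
 R'=-R\Psi R+(I+S\Gamma)^{-1}S'(I+\Gamma S)^{-1}.
\]
By \eqref{eq:tau}, substituting $\Gamma_0:=\diag(g_a,g_b)$ for $\Gamma$ turns $R$
into $R_0$. This is an identity in $g$. Differentiating it shows that the further
substitution of $\Psi_0:=\diag(\phi_a,\phi_b)$ for $\Psi$ turns $R'$ into $R_0'$.

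Put $K=\Gamma-\Gamma_0$. Let $K'$ be obtained from $\Psi-\Psi_0$ by replacing its
diagonal entries by their positive parts. Then $\Psi\preceq\Psi_0+K'$, so
$R'\succeq R''$, where $R''$ is defined like $R'$ with $\Psi_0+K'$ in place of
$\Psi$.

Let $Q=\diag(\sqrt{\ell_a},\sqrt{\ell_b})$ and $\omega=\sqrt{\ell_a\ell_b}$. We
normalize the matrices denoted by $S$ and $R$ through $Z\mapsto\bar Z=QZQ$, and
those denoted by $\Gamma,\Psi,K$ through $Z\mapsto\bar Z=Q^{-1}ZQ^{-1}$. The
formulas for $R$ and $R'$ are unchanged by this normalization. By
\eqref{eq:primes},
\[
 \norm{\bar S}\le1.1\,\omega,\qquad\norm{\bar S'}\le C\Lambda\omega^3,\qquad
 \norm{\bar\Gamma_0}\le\tfrac14,\qquad\norm{\bar\Psi_0}\le\Lambda .
\]
For every symmetric $2\times2$ matrix $Z$,
\begin{equation}\label{eq:normalize}
 \pm PZP^\T\preceq\omega^{-2}\norm{QZQ}\,D_e .
\end{equation}

Suppose first that $\omega\ge B^{-3}$. Then $\sqrt{\ell_a},\sqrt{\ell_b}\ge B^{-3}$,
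and \eqref{eq:diagonal} and \eqref{eq:epsilon} give
$\norm{\bar K},\norm{\bar K'}\le3\Lambda^{-3}$. Since
$\bar R-\bar R_0=-\bar R\bar K\bar R_0$, the formulas above yield
\[
 \norm{\bar R-\bar R_0}\le C\Lambda^{-3}\omega^2,\qquad
 \norm{\bar R''-\bar R_0'}\le C\Lambda^{-2}\omega^2 .
\]
The first two bounds follow from \eqref{eq:normalize}.

Suppose next that $\omega<B^{-3}$. By \eqref{eq:crude}, $\bar\Gamma$ and
$\bar\Psi_0+\bar K'$ have norm at most $3B$. Expanding the inverses, we get
\[
 \bar R-\bar R_0=-\bar S\bar K\bar S+O(\omega^3B^2),\qquad
 \bar R''-\bar R_0'=-\bar S\bar K'\bar S+O(\omega^3B^2).
\]
The remainders are $O(\omega^2/B)$, so \eqref{eq:normalize} disposes of them. Further,
\[
 PSKSP^\T=\tau_e^2\bigl((G_{bb}-g_b)x_ax_a^\T+(G_{aa}-g_a)x_bx_b^\T
 +G_{ab}(x_ax_b^\T+x_bx_a^\T)\bigr),
\]
and similarly for $K'$. The first two bounds now follow from \eqref{eq:diagonal}
and $\pm(x_ax_b^\T+x_bx_a^\T)\preceq\omega^{-1}D_e$.

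In both cases $\norm{(I+\bar\Gamma\bar S)^{-1}}\le2$. Since $R\Psi R\succeq0$, the
last bound follows from $\norm{\bar S'}\le C\Lambda\omega^3$ and
\eqref{eq:normalize}.
\end{proof}

\subsection{Probabilistic estimates}

The sums below include the step at which the process stops, if there is one, and
no later steps. Thus \eqref{eq:crude}--\eqref{eq:epsilon} apply to every term.

\begin{lemma}\label{lem:good}
With probability at least $1-N^{-10}$, the following statements hold.
\begin{enumerate}
\item Every vertex meets fewer than $\lceil12/\kappa\rceil$ skipped non-null edges.
\item $\norm{\mu(t)}_q,\norm{\mu'(t)}_q\le\Lambda^2\theta$ for all $t$ and all
$q\in\mathcal Q$.
\item $\norm G\le3\Lambda^7$ at all times.
\item Over the inserted edges, $\norm{\sum D_e}\le C\Lambda$ and
$\norm{\sum\Xi_e}\le\Lambda^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:ward}, $\sum_b\chi_{vb}\le2B^2\ell_v$. Hence, for fixed $a$,
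\[
 \sum_b\Bigl(\chi_{ab}+\sum_v\frac{\chi_{va}\chi_{vb}}{\ell_v}\Bigr)\le6B^4,
\]
so $a$ belongs to at most $6B^{12}$ exceptional pairs. The conditional probability
that a given step joins one of them is at most $6/(BT)\le1/(\Lambda T)$. The
probability that this happens at least $j$ times is at most $\Lambda^{-j}$. Take
$j=\lceil12/\kappa\rceil$ and a union bound over $a$.

(2) The squared increments of $\mu_v$ and $\mu'_v$ are at most
$C\Lambda^2\chi_{va}\chi_{vb}$. An inserted pair is not exceptional, so the
increments of $\mu$ and $\mu'$ have $\norm\cdot_q$-norm at most $C\Lambda\theta$.
The sum of their conditional second moments is at most
\[
 C\Lambda^2B^{-13}\sum_v\frac{q_v}{\ell_v}(2B^2\ell_v)^2\le C\Lambda^3B^{-9}\le\theta^2 .
\]
Apply Lemma~\ref{lem:freedman}(1) to the column vector
$(\sqrt{q_v/\ell_v}\,\mu_v)_v$, and likewise for $\mu'$.

(3) By \eqref{eq:crude}--\eqref{eq:epsilon},
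\[
 \norm{Gx_b}_2^2\le2\Phi_{bb}\le C\Lambda,\qquad
 \sum_b\pi_{ab}\norm{Gx_b}_2^2\le C\Lambda^2 .
\]
Thus $\norm{G^+-G}\le C\Lambda$. Moreover,
\[
 (G^+-G)^2\preceq C\,G\bigl(\norm{Gx_b}_2^2\,x_ax_a^\T+\norm{Gx_a}_2^2\,x_bx_b^\T\bigr)G,
\]
and the conditional expectation of the right side is at most $C\Lambda^2G^2/T$.
Each interval between truncations has at most $2T/\Lambda^3$ steps, so on it
Lemma~\ref{lem:freedman}(1) applies with $K_2^2=C\Lambda^{13}$. During the interval
$G$ therefore moves by at most $C\Lambda^{6.5}\log N\le\Lambda^7$. At its
beginning, $\norm G\le2\Lambda^7$.

(4) We have $\norm{D_e}\le2$, and the conditional means of the $D_e$ sum to at most
$\Lambda I$. For an inserted edge, $\norm{\Xi_e}\le C\Lambda^2\theta\le\Lambda^{-2}$.
By the Cauchy--Schwarz inequality and \eqref{eq:ward},
\[
 \sum_b\pi_{ab}\bigl(|G_{ab}|+|\Phi_{ab}|\bigr)\sqrt{\ell_b/\ell_a}
 \le2B\sqrt{\Lambda B^{-13}} .
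\]
Together with \eqref{eq:epsilon}, this shows that the conditional means of the
$\Xi_e$ sum to at most $\Lambda^{-2}I$. Apply Lemma~\ref{lem:freedman}(2).

We have used Lemma~\ref{lem:freedman} $O(N)$ times, and (1) fails with probability
at most $N^{-11}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:certificate}]
Work on the event of Lemma~\ref{lem:good} and assume \eqref{eq:stable}. By
Lemmas~\ref{lem:truncation} and \ref{lem:insertion} and part (4), at every test $G$ is
invertible and
\[
 \tfrac12I\preceq Y-[\Sigma^+]-C\Lambda^{-1}I\preceq\mathcal Y
 \preceq Y+C\Lambda^2I\preceq\Lambda^3I .
\]
With parts (2) and (3), this shows that the process never stops. The final matrix
$G$ satisfies $\nu(G)=\nu(M)$, and the same lemmas give
\[
 \Bigl\lVert G^{-1}-M^{-1}+\sum_{\text{inserted edges}}PR_0P^\T\Bigr\rVert\le C\Lambda^{-1}.
\]
The sum of $PR_0P^\T$ over all edges is $U^\T WU-[\Sigma]$. The sum over the
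skipped edges has the form $U^\T ZU$, where, by part (1), the symmetric matrix $Z$
has absolute row sums at most $24/\kappa$. This proves the proposition.
\end{proof}

\section{Decoupling the Certificate from the Edges}\label{sec:decoupling}

We return to Theorem~\ref{thm:main}. Put
\[
 \kappa:=\alpha/500,\qquad\Lambda:=N^\kappa,\qquad c:=\kappa/8,\qquad
 \Delta:=C_1/\kappa,
\]
where $C_1$ is a large universal constant, and fix $z\in\R$. Adding null edges, we
may assume that $m=N^2$.

\subsection{A perturbed certificate}

For a list of edges $\mathbf e$, let $\mathcal D_{\mathbf e}$ be the open set of
all $\xi\in\R^N$ such that $z$ is at distance greater than $\Delta$ from the
spectrum of $\widehat X+[\xi]\otimes1$. Given $\xi\in\mathcal D_{\mathbf e}$ and
$\xi'\in\R^N$, apply Lemma~\ref{lem:dyson} with $A+[\xi]$ in place of $A$ and with
$H=2I+[\xi']$. Define the smooth map
\[
 \Theta_{\mathbf e}(\xi,\xi')=(y,y'):=(\xi+\Sigma,\ \xi'+\Sigma').
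\]
By that lemma, the matrices $M$ and $\Phi$ can be recovered from $(y,y')$ without
knowledge of the edges:
\begin{equation}\label{eq:recover}
 M=(z-A-[y])^{-1},\qquad\Phi=MYM,\quad\text{where }Y:=2I+[y'].
\end{equation}
We use \eqref{eq:recover} to regard $g$ and $\phi$ as functions of $(y,y')$ on the
open set where $M$ exists and $\norm M<1/4$. On this set, define
\[
 F_{\mathbf e}(y,y'):=\bigl(y-\Sigma(\mathbf e,g),\ y'-\Sigma'(\mathbf e,g,\phi)\bigr).
\]
Then $F_{\mathbf e}\circ\Theta_{\mathbf e}$ is the identity, so
$\Theta_{\mathbf e}$ is a diffeomorphism onto an open set. Introduce the $N\times N$
matrices $\mathbf S_{\mathbf e}:=\partial\Sigma/\partial g$ and
$\mathbf M:=(M_{ab}^2)_{a,b}$. We have
$\partial g/\partial y=\partial\phi/\partial y'=\mathbf M$ and
$\Sigma'=\mathbf S_{\mathbf e}\phi$. Hence the derivative of $F_{\mathbf e}$ is
block triangular, with both diagonal blocks equal to
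$I-\mathbf S_{\mathbf e}\mathbf M$.

Now let the $2N$ coordinates of $(\xi,\xi')$ be independent of each other and of
the model, with density proportional to $\exp(-12|x|\log N)$. Denote their joint
density by $\psi$. Put $\mathbf y:=\Theta_{\mathbf e}(\xi,\xi')$ if
$\xi\in\mathcal D_{\mathbf e}$, and let $\mathbf y$ be a dummy symbol otherwise.
Given $\mathbf e$, the law of $\mathbf y$ on $\R^{2N}$ has density
\begin{equation}\label{eq:density}
 f_{\mathbf e}(\mathbf y)=\psi(F_{\mathbf e}(\mathbf y))\,
 \det(I-\mathbf S_{\mathbf e}\mathbf M)^2
\end{equation}
on the range of $\Theta_{\mathbf e}$, and zero elsewhere. The event
\[
 \mathcal G:=\bigl\{\dist(z,\spec(\widehat X))\ge2\Delta,\
 \norm\xi_\infty\le1,\ \norm{\xi'}_\infty\le1\bigr\}
\]
is determined by $(\mathbf e,\mathbf y)$.

\begin{lemma}[Insensitivity to one edge]\label{lem:privacy}
Suppose that $(\mathbf e,\mathbf y)$ satisfies $\mathcal G$, and that
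$\tilde{\mathbf e}$ differs from $\mathbf e$ in one edge. Then
$f_{\mathbf e}(\mathbf y)\le\Lambda^{1/4}f_{\tilde{\mathbf e}}(\mathbf y)$.
\end{lemma}

\begin{proof}
The resolvent of $\widehat X+[\xi]\otimes1$ at $z$ has norm at most $1/\Delta$.
Hence $|g_a|\le1/\Delta$, $|\phi_a|\le3/\Delta^2$, and
$|\partial g_a/\partial\xi_b|\le1/\Delta^2$.

We first check that $\mathbf y=(y,y')$ belongs to the range of
$\Theta_{\tilde{\mathbf e}}$. Join $\mathbf e$ to $\tilde{\mathbf e}$ by a path
$\mathbf e_\zeta$, $0\le\zeta\le1$, which lowers the weight of the old edge to zero
and then raises the weight of the new one. Put
$(\xi_\zeta,\xi'_\zeta):=F_{\mathbf e_\zeta}(\mathbf y)$. Only the terms of one edge
change, so
\begin{equation}\label{eq:shift}
 \norm{\xi_\zeta-\xi}_1+\norm{\xi'_\zeta-\xi'}_1\le C/\Delta\le1 .
\end{equation}
The covering operator of $\mathbf e_\zeta$ with the potential $[\xi_\zeta]$ differs
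from $\widehat X$ by at most $6$ in norm. Thus
$\xi_\zeta\in\mathcal D_{\mathbf e_\zeta}$. The points
$\mathbf y_\zeta:=\Theta_{\mathbf e_\zeta}(\xi_\zeta,\xi'_\zeta)$ depend continuously
on $\zeta$, and
\[
 \mathbf y_0=\mathbf y,\qquad
 F_{\mathbf e_\zeta}(\mathbf y_\zeta)=F_{\mathbf e_\zeta}(\mathbf y).
\]
The derivative of $F_{\mathbf e_\zeta}$ at $\mathbf y_\zeta$ is invertible. By local
uniqueness in the implicit function theorem, the closed set
$\{\zeta:\mathbf y_\zeta=\mathbf y\}$ is also open. Hence $\mathbf y_1=\mathbf y$, and
\eqref{eq:density} applies to both lists.

By \eqref{eq:shift}, the two values of $\psi$ differ by a factor of at most
$N^{C/\Delta}$. Since
$\partial g/\partial\xi=\mathbf M(I-\mathbf S_{\mathbf e}\mathbf M)^{-1}$,
\[
 \frac{\det(I-\mathbf S_{\tilde{\mathbf e}}\mathbf M)}{\det(I-\mathbf S_{\mathbf e}\mathbf M)}
 =\det\Bigl(I-(\mathbf S_{\tilde{\mathbf e}}-\mathbf S_{\mathbf e})
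 \frac{\partial g}{\partial\xi}\Bigr).
\]
The matrix $\mathbf S_{\tilde{\mathbf e}}-\mathbf S_{\mathbf e}$ has bounded entries
and is supported on at most four rows and columns. The last determinant is therefore
$1+O(\Delta^{-2})$. The lemma follows if $C_1$ is large enough.
\end{proof}

\subsection{Revealing the edges}

By Lemma~\ref{lem:freedman}(2), with probability at least $1-N^{-19}$,
\begin{equation}\label{eq:loads}
 \sum_b\ell_b\,\#\{j:e_j\text{ joins }a\text{ and }b\}\le3N^c\qquad(a\in[N]).
\end{equation}

\begin{proposition}[One spectral parameter]\label{prop:onez}
With probability at least $1-2N^{-2c}$, the following holds. If
$\dist(z,\spec(\widehat X))\ge2\Delta$, then $\nu(z-X+E)=\nu(M(z))$ for some
symmetric $E$ with $\norm E\le31/\kappa$.
\end{proposition}

\begin{proof}
The edges are independent. Bayes' formula and Lemma~\ref{lem:privacy}, averaged over
the replacement edge, give
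\begin{equation}\label{eq:bayes}
 \Prob\{e_j\text{ joins }a\text{ and }b,\ \mathcal G\mid\mathbf y,(e_i)_{i\ne j}\}
 \le\Lambda^{1/4}\,\Prob\{e_j\text{ joins }a\text{ and }b\}.
\end{equation}
Let $T=\lceil20m\log N\rceil$, and draw independent uniform indices
$j_1,\dots,j_T\in[m]$. At step $t$, reveal $e_{j_t}$ and its sign if $j_t$ is new, and
a null edge with a fresh sign otherwise. Let $\F_t$ be generated by $\mathbf y$ and the
first $t$ steps. Every index appears with probability at least $1-N^{-18}$. By
\eqref{eq:bayes},
\[
 \Prob\{\text{step }t\text{ joins }a\text{ and }b,\ \mathcal G\mid\F_{t-1}\}
 \le\Lambda^{1/4}p_{ab}/m .
\]
Call step $t$ \emph{bad} if it joins a pair $\{a,b\}$ whose conditional probability
given $\F_{t-1}$ exceeds $\Lambda^{1/2}p_{ab}/m$. Summing the last display over such
pairs, we obtain
\[
 \Prob\{t\text{ is the first bad step},\ \mathcal G\}
 \le\Lambda^{-1/4}\,\Prob\{t\text{ is the first bad step}\}.
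\]
Hence the probability that $\mathcal G$ holds and some step is bad is at most
$\Lambda^{-1/4}=N^{-2c}$.

Replace the edges of the bad steps by null edges. The resulting sequence is spread,
with $\pi_{ab}=21\Lambda^{1/2}p_{ab}\log N$. Apply
Proposition~\ref{prop:certificate} with the matrices $M,Y$ from \eqref{eq:recover}. If
these are undefined or violate \eqref{eq:standing}, use $(I/4,I)$ instead.

The bounds on $\xi$ and $\xi'$ in $\mathcal G$ fail with probability at most
$2N^{-11}$. We may therefore assume that $\mathcal G$, \eqref{eq:loads} and the
implication of Proposition~\ref{prop:certificate} hold, that no step is bad, and that
every index appears. Then $H\succeq I$, so $\Sigma^+=\Sigma'$ by
Lemma~\ref{lem:dyson}, and $Y=H+[\Sigma']$ satisfies \eqref{eq:stable}. Since
$0\le\phi_b\le\ell_b$, \eqref{eq:primes} and \eqref{eq:loads} give
$\norm Y\le\Lambda$. So \eqref{eq:standing} holds as well. By \eqref{eq:dyson},
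\[
 M^{-1}+[\Sigma]-U^\T WU=z-X-[\xi].
\]
Finally, $\nu(M)=\nu(M(z))$, because by Lemma~\ref{lem:dyson} the matrix $M$ stays
invertible as $\xi$ is scaled to zero.
\end{proof}

\section{Completion of the main results}

\subsection{The comparison theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:freedman}(1) gives $\norm X\le2N^c$ with probability at least
$1-N^{-20}$. On the event \eqref{eq:loads}, Lemma~\ref{lem:lehner} with
$M=N^{-c/2}I$, together with the same argument for $-\widehat X$, gives
$\norm{\widehat X}\le2N^c$. It thus suffices to consider $|z|\le3N^c$. Apply
Proposition~\ref{prop:onez} at all integers in $[-4N^c,4N^c]$. The total failure
probability is at most $CN^{-c}$.

Let $\dist(z,\spec(\widehat X))\ge2\Delta+32/\kappa$. Choose integers $z_-<z<z_+$ with
$31/\kappa<|z_\pm-z|\le32/\kappa$. By Lemma~\ref{lem:dyson}, $\nu(M(\cdot))$ is constant
on $[z_-,z_+]$. Proposition~\ref{prop:onez} and Weyl's inequality give
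\[
 \#\{\text{eigenvalues of }X\text{ in }[z,\infty)\}\le\nu(M(z_-))=\nu(M(z_+))
 \le\#\{\text{eigenvalues of }X\text{ in }(z,\infty)\}.
\]
Hence $z\notin\spec(X)$, and exactly $\nu(M(z))$ eigenvalues exceed $z$.
\end{proof}

\subsection{Hashing matrices}

We regard $\Pi$ as a signed bipartite graph on $N=k+n$ vertices and take
$U=I_k\oplus U_V$ and $A=0$. Rows have leverage score $1$, and
\[
 X=\begin{pmatrix}0&\Pi U_V\\(\Pi U_V)^\T&0\end{pmatrix}.
\]
The $r$ largest eigenvalues of $X$ are the singular values of $\Pi U_V$.

\begin{proof}[Proof of Theorem~\ref{thm:load}]
By increasing $C$, we may assume that $k$ is large. Take $\kappa=10^{-4}$ and
$c=10^{-5}$. Pad the list of pairs to $m=N^2$ indices, and generate the random order by
$T=\lceil20m\log N\rceil$ independent draws, as in Proposition~\ref{prop:onez}. This gives
a spread sequence with $\pi_{ui}=21s^2\log(N)/k$ for each row $u$ and column $i$. With
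probability at least $1-N^{-17}$, it contains all entries of $\Pi$ and, by
Lemma~\ref{lem:freedman}(2), $L\le3\Lambda$.

For an integer $1\le L_0\le4\Lambda$, put $t_1=\sqrt s+4$, $t_2=\sqrt{L_0}+4$ and
$y=t_1+t_2$. Apply Proposition~\ref{prop:certificate} with
\[
 M=t_1^{-1}I_k\oplus(\pm t_2^{-1})I_r,\qquad Y=yI,
\]
taking a union bound over $L_0$ and the sign. Now let $L_0=\lceil L\rceil$. We have
\[
 g_u=1/t_1,\qquad g_i=\pm\ell_i/t_2,\qquad\phi_u=y/t_1^2,\qquad\phi_i=y\ell_i/t_2^2 .
\]
By \eqref{eq:primes},
\[
 \Sigma_u^+\le\Bigl(1+\frac3{t_1t_2}\Bigr)\frac{L_0}{t_2^2}\,y
 \le\Bigl(1-\frac3{t_2}\Bigr)y,\qquad
 \Sigma_i^+\le\Bigl(1+\frac3{t_1t_2}\Bigr)\frac s{t_1^2}\,y
 \le\Bigl(1-\frac3{t_1}\Bigr)y .
\]
Both are at most $y-1$, so \eqref{eq:stable} holds. By \eqref{eq:tau},
$|\tau_e-1|\le2/(t_1t_2)$ for every entry, and therefore
\[
 |\Sigma_u|\le t_2,\qquad t_1-9\le\Sigma_i\le t_1 .
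\]
For the plus sign, $M^{-1}+[\Sigma]\preceq(t_1+t_2)I$ and $\nu(M)=0$. Hence
$X\preceq(t_1+t_2+C)I$. For the minus sign, $M^{-1}+[\Sigma]\succeq(t_1-t_2-9)I$ and
$\nu(M)=r$. Hence $X$ has at least $r$ eigenvalues greater than $t_1-t_2-C$. These are
the two required bounds.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:balanced}]
Measure loads with the numbers $\bar\ell_i$. When a row is chosen, at least
$(k/s)(1-1/s)$ rows of its block have a load at least as large, and the total load of
the block is at most $\bar r$. Therefore
\[
 L\le\frac s{s-1}\cdot\frac{s\bar r}k+1\le\frac{s\bar r}k+3 .
\]
Apply Theorem~\ref{thm:load} and divide by $\sqrt s$.
\end{proof}

\subsection{Logarithmic sparsity}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
\emph{The upper bound.} SparseStack is a sparse edge model with $p_{ui}=s/k$, so
Theorem~\ref{thm:main} applies with $\alpha=1/11$. It remains to bound the upper edge of
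$\widehat X$.

Fix $\rho_*<\rho_1<\rho_2$ and a small $\delta>0$. Since $0\le\ell_i\le1$ and
$\sum_i\ell_i=r$, we have $\E e^{tL_u}\le\exp((e^t-1)sr/k)$. Thus
$\Prob\{L_u\ge xs\}\le e^{-(\mathcal I(x)+o(1))s}$ for $x>\gamma$, and $L\le\rho_1s$ with
high probability. Call a row heavy if $L_u>(\gamma+\delta)s$. The $s$ rows of a given
column lie in different blocks, so they are heavy independently, each with probability
$e^{-\Omega(s)}$. The probability that more than $\delta s$ of them are heavy is
$e^{-\Omega(s^2)}$. With high probability this happens for no column.

Fix $F>\rho_2+\rho_2/(\rho_2-\gamma)$, and put $z=\sqrt{Fs}$ and $h=z/(\rho_2s)$. Apply
Lemma~\ref{lem:lehner} with
\[
 M=\diag\bigl((z-hL_u)^{-1}\bigr)_{u\le k}\oplus hI_r .
\]
The row block of $M^{-1}+[y]$ equals $zI_k$. The column block has norm at most
\[
 \frac1h+\max_i\sum_{u:\,\Pi_{ui}\ne0}\frac1{z-hL_u}
 \le\frac sz\Bigl(\rho_2+\frac{\rho_2}{\rho_2-\gamma-\delta}
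 +\frac{\delta\rho_2}{\rho_2-\rho_1}\Bigr)\le z
\]
if $\delta$ is small enough. Hence $\norm{\Pi U_V}\le\sqrt{Fs}+C$. Letting $\rho_2$ decrease
to $\rho_*$ proves the upper bound.

\smallskip
\noindent\emph{Coordinate subspaces.} Now $X$ is the signed adjacency matrix of a graph on
$k$ rows and $r$ columns. Fix a radius $K$ and a small $\delta>0$. The following
three statements hold with high probability.

First, some row has degree at least $(\rho-\delta)s$. Indeed, by the binomial tail
asymptotics each row does so with probability $k^{-1+\Omega(1)}$, and the row degrees are
negatively associated \cite{JP83}. Second, by the argument used for heavy rows, no column
has more than $\delta s$ neighbors of degree less than $(\gamma-\delta)s$. Third, every
ball of radius $K$ contains at most one cycle. Indeed, for fixed $j$, the expected number
of subgraphs with $j$ vertices and $j+1$ edges is $O(k^j(s/k)^{j+1})=o(1)$.

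Consider the ball around a row of maximal degree. After the deletion of at most one edge,
which changes the norm by at most $1$, it is a tree. On a tree the signs do not affect the
norm. This tree contains a spherically symmetric subtree of depth $K$ whose branching
numbers, divided by $s$, are at least
\[
 \rho-2\delta,\quad1-2\delta,\quad\gamma-2\delta,\quad1-2\delta,\quad\gamma-2\delta,\quad\dots
\]
Restrict to radial functions, and let $\delta\to0$ and $K\to\infty$. We obtain
$s^{-1/2}\norm X\ge\norm{\mathcal J}-o(1)$, where $\mathcal J$ is the Jacobi matrix with
zero diagonal and off-diagonal entries $\sqrt\rho,1,\sqrt\gamma,1,\sqrt\gamma,\dots$. The
periodic tail gives $\norm{\mathcal J}\ge1+\sqrt\gamma$, which is the claim when
$\rho\le\gamma+\sqrt\gamma$. If $\rho>\gamma+\sqrt\gamma$, put
$z=(\rho+\rho/(\rho-\gamma))^{1/2}$. Then
\[
 f_0=1,\qquad f_1=\frac z{\sqrt\rho},\qquad f_2=\frac{\sqrt\rho}{\rho-\gamma},\qquad
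 f_{j+2}=\frac{\sqrt\gamma}{\rho-\gamma}\,f_j\quad(j\ge1)
\]
is a square-summable eigenvector of $\mathcal J$ with eigenvalue $z$.

Finally, $x+x/(x-\gamma)$ equals $(1+\sqrt\gamma)^2$ at $x=\gamma+\sqrt\gamma$ and is
strictly increasing beyond that point. The Gaussian bound therefore holds for all
sequences of subspaces exactly when $\beta\,\mathcal I(\gamma+\sqrt\gamma)\ge1$.
\end{proof}

\end{document}
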